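# Cutoff for Hopf-power Markov Chains

Claude

*Autonomous unpublished manuscript*

## Abstract

A Hopf-power Markov chain breaks a combinatorial object with a coproduct and reassembles it with a product. Riffle-shuffling is the basic example, and it is known to reach stationarity abruptly. This paper derives such a *cutoff* from the Hopf axioms, without computing any eigenfunctions.

Every non-trivial chain from a Hopf monoid has separation cutoff along a set of degrees of logarithmic density one. The same holds in total variation for set-theoretic or cocommutative Hopf monoids, and for Hopf algebras with a free-commutative basis. At any fixed precision, only $O(\log\log N)$ dyadic ranges of degrees below $N$ are exceptional, and an example attains this order.

Under stronger hypotheses there are no exceptions. A sharp variance inequality gives a universal mixing window, from every starting state, for a class including rock-breaking, edge-removal and restriction-then-induction. Finally, every cocommutative set-theoretic Hopf monoid has a bounded window in all degrees, at an explicit time if its singletons do not commute.

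## 1 Introduction

Sections 1.1 and 1.2 fix the probabilistic and algebraic terminology. Section 1.3 describes the results and their relation to earlier work.

### 1.1 Cutoff

For probability distributions $\mu,\nu$ on a finite set, the *total variation distance* is $\max_E|\mu(E)-\nu(E)|$. The *separation distance* is the least $s\ge 0$ with $\mu\ge(1-s)\nu$; it is never smaller than total variation.

Suppose there is one Markov chain for each degree $n$, and choose one of these distances. Let $d_x(t)$ be the distance from the law at time $t$, started at $x$, to the limiting law $\pi_x$. Set
$$d_n(t):=\max_{\deg x=n}d_x(t),\qquad t_n(\epsilon):=\min\{t\mid d_n(t)\le\epsilon\},\qquad t_n:=t_n(\tfrac12).$$
For $0<\epsilon<\frac12$, the *window* is $w_n(\epsilon):=t_n(\epsilon)-t_n(1-\epsilon)$. There is *cutoff* along a set of degrees if $w_n(\epsilon)/t_n\to0$ along that set, for every $\epsilon$. See [LPW09, Chap. 18] for background.

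### 1.2 Hopf algebras and Hopf monoids

All Hopf algebras here are real, graded and connected, with finite-dimensional graded pieces. Write $m^{[a]}$ and $\Delta^{[a]}$ for the $a$-fold product and coproduct. The $a$th *Hopf-power* is $\Psi^a:=m^{[a]}\Delta^{[a]}$.

A (connected) *Hopf monoid* is the labelled analogue [AM13]. It assigns to each finite set $I$ a finite-dimensional space $\mathcal H[I]$, whose elements have degree $|I|$, with $\mathcal H[\emptyset]=\mathbb R$. Each ordered decomposition $I=S\amalg T$ has a product $\mathcal H[S]\otimes\mathcal H[T]\to\mathcal H[I]$ and a coproduct $\Delta_{S,T}$ in the opposite direction. These are (co)associative, (co)unital and respect relabelling. For $x\in\mathcal H[I_1]$ and $y\in\mathcal H[I_2]$ they satisfy
$$\Delta_{S,T}(xy)=\Delta_{S\cap I_1,T\cap I_1}(x)\,\Delta_{S\cap I_2,T\cap I_2}(y).\tag{1}$$
In particular $\Delta_{I_1,I_2}(xy)=x\otimes y$. With $\Delta:=\sum\Delta_{S,T}$, the Hopf-power is defined as before. Bases of Hopf monoids are always assumed to respect relabelling.

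Call the product *deterministic* if the product of two basis elements is a basis element. Call the coproduct of a Hopf monoid deterministic if each $\Delta_{S,T}$ sends basis elements to tensors of basis elements. A Hopf monoid with both properties is *set-theoretic*. Linear orders, graphs, hypergraphs and matroids are examples [AA17].

### 1.3 Cutoff for Hopf-power Markov chains

Diaconis, Pang and Ram [DPR14] turned $\Psi^a$ into a Markov chain. Pang [Pan14] extended the construction to all state space bases and found the stationary distributions, together with eigenbases in the commutative and cocommutative cases. That thesis gives convergence rates as its motivation but leaves them aside. It also suggests that Hopf monoids might support stronger theorems [Pan14, Sec. 4.1.1].

Sharp rates have so far come from calculations on particular models. Examples are riffle-shuffling [BD92], its versions with repeated cards [ADS11] or biased cuts [Sel22], and rock-breaking [DPR14]. Fulman [Ful08] treats a restriction-then-induction chain with a fixed subgroup. The question here is whether the Hopf structure alone forces cutoff. The table summarises the answers.

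| Structure | Distance | Conclusion | Theorem |
|---|---|---|---|
| any Hopf monoid | separation | cutoff in almost all degrees | 3.1 |
| set-theoretic or cocommutative Hopf monoid; free-commutative basis | total variation | cutoff in almost all degrees | 3.1 |
| one commutative and cocommutative example | both | cutoff fails in infinitely many degrees | 3.4 |
| commutative and cocommutative Hopf monoid with deterministic coproduct; restriction-then-induction | total variation | universal window from every start | 4.1 |
| cocommutative set-theoretic Hopf monoid | total variation | bounded window in all degrees | 5.1 |

Section 2 constructs the chains and proves a rough upper bound. Section 3 shows that the windows in degrees $n$ and $kn$ cannot overlap when $k$ is a large constant. Since all mixing happens by time $O(\log n)$, most windows must be short. Section 4 proves the variance inequality, and Section 5 treats cocommutative set-theoretic Hopf monoids.

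*Remark.* These results do not cover every Hopf algebra. The argument of Section 3 needs a product to retain information about its factors, and a general unlabelled product may not. Whether total variation cutoff holds in almost all degrees for an arbitrary state space basis is left open.

## 2 Construction and Basic Properties

This section recalls the construction of [Pan14, Sec. 4.3], in a form that covers algebras and monoids together. Fix an integer $a\ge2$ throughout, and write $[a]:=\{1,\dots,a\}$.

For $x$ of degree $n$, the *complete breaking* of $x$ is the component of $\Delta^{[n]}(x)$ in which every tensor-factor has degree one. Let $\eta(x)$ be the sum of its coefficients. A homogeneous basis is a *state space basis* if all structure constants are non-negative and $\eta$ is positive on the basis. Every $\mathcal H$ below comes with such a basis.

Rescale the basis so that $\eta(x)=n!$ in degree $n$. All hypotheses on bases refer to this normalisation. It has two consequences.

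- Compatibility gives $\eta(xy)=\binom{\deg xy}{\deg x}\eta(x)\eta(y)$. So a product of basis elements is a probability vector.
- By coassociativity, the component of $\Delta^{[A]}(x)$ with degrees $(n_1,\dots,n_A)$ has coefficient sum $\binom{n}{n_1\dots n_A}$. So $A^{-n}\Delta^{[A]}(x)$ is the law of $A$ random pieces. Their degrees are the occupancy numbers of $n$ independent uniform labels in $[A]$.

Hence $\Phi:=a^{-n}\Psi^a$ preserves probability vectors. The *Hopf-power Markov chain* $\{X_t\}$ started at $x$ has law $\Phi^tx$ at time $t$. Write $K$ for its transition operator on functions. Call $\mathcal H$ *non-trivial* if $\Phi$ differs from the identity in some degree.

**Lemma 2.1 (Many steps at once).** *Let $A=a^t$, and index the tensor-factors of $\Delta^{[A]}$ by the words in $[a]^t$, in lexicographic order. Let $\rho$ rearrange them in the lexicographic order of the reversed words. Then*
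$$\Phi^t=A^{-n}m^{[A]}\rho\,\Delta^{[A]}.$$
*If $\mathcal H$ is commutative or cocommutative, then $\rho$ may be omitted.*

*Proof.* In Sweedler notation, compatibility gives $\Psi^a(z_1\cdots z_r)=\sum\prod_{j=1}^a\prod_{i=1}^r(z_i)_{(j)}$. So each step appends a letter to every word, and this new letter is the most significant in the order of multiplication. Induct on $t$. ∎

Let $\pi_x$ be the law obtained by breaking $x$ completely and multiplying the singletons in a uniformly random order. Extend $x\mapsto\pi_x$ linearly. The next bound adapts the birthday argument of [AD86].

**Proposition 2.2.** *For every basis element $x$ of degree $n$,*
$$\Phi^tx\ge\left(1-n^2a^{-\lfloor t/2\rfloor}\right)\pi_x.$$
*Hence $\Phi^tx\to\pi_x$, and $t_n\le4\log_an+4$ in either distance.*

*Proof.* Generate the degrees in Lemma 2.1 from $n$ independent uniform words. With probability at least $1-n^2a^{-\lfloor t/2\rfloor}$, their prefixes of length $\lfloor t/2\rfloor$ are distinct, and so are their suffixes of that length.

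Given any such words, the non-empty pieces form a complete breaking of $x$, whose law does not depend on the words. The prefixes determine the order of breaking, and the suffixes determine the order of multiplication. These two orders are independent and uniform. So the conditional law of $X_t$ is $\pi_x$. ∎

In particular $\pi_x$ is stationary, and $d_x(t)$ is non-increasing in $t$.

## 3 Cutoff in Almost All Degrees

Section 3.1 states the main theorem, and Section 3.2 proves it. Section 3.3 shows that the exceptional degrees are unavoidable.

### 3.1 General Results

Work in one of the following settings.

- **(I)** $\mathcal H$ is any Hopf monoid, and the distance is separation.
- **(II)** $\mathcal H$ is a Hopf monoid, and the distance is total variation. Either the product is deterministic, or every $\Delta_{S,T}$ sends basis elements to probability vectors.
- **(III)** $\mathcal H$ is a Hopf algebra with deterministic product whose degree one elements commute, and the distance is total variation.

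Setting (II) contains all set-theoretic Hopf monoids. It also contains all cocommutative ones: there the $n!$ orderings of $I$ contribute equally to $\eta(x)=n!$, which forces $\Delta_{S,T}(x)$ to have coefficient sum 1. Setting (III) contains every free-commutative state space basis, so it covers all chains of [Pan14, Chap. 5].

**Theorem 3.1 (Cutoff Theorem).** *Let $\mathcal H$ be non-trivial, in setting (I), (II) or (III). For $0<\epsilon<\frac12$, put*
$$k:=\lceil2\epsilon^{-2}\ln(1/\epsilon)\rceil,\qquad \ell:=\lceil\log_2k\rceil,\qquad W_j(\epsilon):=\max_{2^j\le n<2^{j+1}}w_n(\epsilon).$$

1. *The sequence $t_n$ is non-decreasing. For some $c>0$ and all large $n$, it satisfies $c\log n\le t_n\le4\log_an+4$.*
2. *The windows are bounded on average, uniformly in $\mathcal H$:*
$$\sum_{j=0}^{M-1}W_j(\epsilon)\le4(2\ell+1)(M+\ell+1).$$
3. *For fixed $\epsilon$ and $\delta>0$, the degrees $n\le N$ with $w_n(\epsilon)>\delta t_n$ lie in $O(\log\log N)$ dyadic ranges $[2^j,2^{j+1})$.*
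4. *There is cutoff along a set of degrees of logarithmic density one.*

Cutoff along all degrees can be read off from the single sequence $t_n$.

**Theorem 3.2 (Doubling criterion).** *Keep the hypotheses of Theorem 3.1. If $t_{2n}/t_n\to1$, then there is cutoff along all degrees. If $t_{2n}-t_n$ is bounded, then so is $w_n(\epsilon)$ for every $\epsilon$. When $\mathcal H$ is commutative or cocommutative, both converses hold.*

For example, any asymptotic formula $t_n\sim c\log n$ implies cutoff.

### 3.2 Amplification

The key is to start the chain at a product of many copies of a slowly mixing state. Using independent copies to magnify a distance is standard for product chains [BLY06, CK17]. Here the copies fit inside a larger member of the same family.

**Lemma 3.3 (Amplification Lemma).** *In settings (I), (II) and (III), if $k\ge1$ and $N\ge kn$, then*
$$d_N(t)\ge d_n(t),\qquad 1-d_N(t)\le\left(1-d_n(t)^2\right)^{k/2}.$$

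*Proof.* Let $x$ attain $d_n(t)$. Let $x_1,\dots,x_k$ be copies of $x$, and let $x_{k+1}$ be any basis element of degree $N-kn$. In a Hopf monoid, place these on disjoint sets $I_1,\dots,I_{k+1}$. The product $u:=x_1\cdots x_{k+1}$ is a probability vector, so the distance from $\Phi^tu$ to $\pi_u$ is at most $d_N(t)$.

By Lemma 2.1 and compatibility, $\Phi^tu$ is sampled as follows. Break the $x_j$ independently into pieces $x_{j,w}$, indexed by $w\in[a]^t$, and form
$$\prod_w\left(x_{1,w}\cdots x_{k+1,w}\right),\tag{2}$$
with the words ordered by $\rho$.

Suppose $\mathcal H$ is a Hopf monoid, and set $D:=\Delta_{I_1,\dots,I_{k+1}}$. Each factor in (2) lies within one $I_j$. So, by (1), $D$ sends (2) to $\bigotimes_j\prod_wx_{j,w}$. Averaging, and then letting $t\to\infty$, gives
$$D\Phi^tu=\bigotimes_j\Phi^tx_j,\qquad D\pi_u=\bigotimes_j\pi_{x_j}.\tag{3}$$

*Setting (I).* Apply the non-negative map $D$ to $\Phi^tu\ge(1-d_N(t))\pi_u$, and sum out the last tensor-factor. Evaluate at $k$ copies of a state minimising $(\Phi^tx)(y)/\pi_x(y)$. This gives
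$$1-d_N(t)\le(1-d_n(t))^k,\tag{4}$$
which implies both claims.

*Setting (II).* Here $D$ acts as a Markov kernel on the supports of $\Phi^tu$ and $\pi_u$. This is immediate if each $\Delta_{S,T}$ preserves probability vectors. If the product is deterministic, then every state in these supports has the form (2) for some $t$, and $D$ sends it to a single basis tensor.

Markov kernels do not increase total variation. So (3) shows that $d_N(t)$ is at least the distance between $(\Phi^tx)^{\otimes k}$ and $\pi_x^{\otimes k}$. This gives the first claim. For two laws at total variation distance $d$, the affinity $\sum_y\sqrt{\mu(y)\nu(y)}$ lies between $1-d$ and $\sqrt{1-d^2}$. The affinity is multiplicative under tensor products, which gives the second claim.

*Setting (III).* Let $Z$ be the set of products of degree one basis elements, including the unit. Let $\zeta$ be the linear extension of its indicator function. The elements of $Z$ are products of commuting primitives, so they are absorbing. Since $\pi_x$ is supported on $Z$, it follows that $d_x(t)=1-\zeta(\Phi^tx)$.

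The functional $\zeta$ is multiplicative. Indeed, $Z$ is closed under products. Conversely, if $yz\in Z$ for basis elements $y,z$, then all terms of $\Delta(yz)$ have both factors in $Z$, and positivity makes $y\otimes z$ one of those terms. Applying $\zeta$ to (2) now gives $\zeta(\Phi^tu)=\prod_j\zeta(\Phi^tx_j)$, and (4) follows again. ∎

*Proof of Theorem 3.1.* **Part 1.** Monotonicity comes from Lemma 3.3, and the upper bound from Proposition 2.2.

For the lower bound, first check that $\Phi$ is invertible. In a fixed degree, let $V_r$ be the span of products of $r$ elements of positive degree. Modulo $V_{r+1}$, the map $\Psi^a$ acts on such a product as $a^r$ times an inverse $a$-shuffle of its factors. This shuffle is invertible in $\mathbb R\mathfrak S_r$, as its eigenvalues are powers of $1/a$ [BD92]. So $\Psi^a$ is surjective on each $V_r/V_{r+1}$, and hence invertible.

By non-triviality, some basis element $x$, of degree $n_0$ say, differs from $\pi_x$. Since
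$$\|\Phi^t(x-\pi_x)\|_1\ge\|\Phi^{-1}\|^{-t}\|x-\pi_x\|_1,$$
there are $\theta,\gamma\in(0,1)$ with $d_{n_0}(t)\ge\theta\gamma^t$ for all $t$. Lemma 3.3 then gives
$$1-d_n(t)\le\exp\left(-\tfrac12\lfloor n/n_0\rfloor\theta^2\gamma^{2t}\right),$$
so $t_n\ge c\log n$ for large $n$.

**Part 2.** If $d_n(t)>\epsilon$ and $N\ge kn$, then Lemma 3.3 gives $1-d_N(t)<e^{-k\epsilon^2/2}\le\epsilon$. Thus
$$t_n(\epsilon)\le t_N(1-\epsilon)\qquad\text{whenever }N\ge kn.\tag{5}$$
Put $u_j:=t_{2^j}$, with $u_j:=0$ for $j<0$. For $2^j\le n<2^{j+1}$, two applications of (5) show
$$u_{j-\ell}\le t_n(1-\epsilon)\le t_n(\epsilon)\le u_{j+1+\ell}.\tag{6}$$
Hence $W_j(\epsilon)\le u_{j+1+\ell}-u_{j-\ell}$. The sum over $j<M$ telescopes to at most $(2\ell+1)u_{M+\ell}$, and $u_{M+\ell}\le4(M+\ell+1)$.

**Part 3.** By Part 1, an exceptional index $j\in[M/2,M)$ has $W_j(\epsilon)\ge c'\delta M$ for large $M$, with $c'>0$. By Part 2 there are boundedly many such $j$. Sum over $M=2,4,8,\dots$, up to order $\log N$.

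**Part 4.** Call $j\ge3$ *bad* if $W_j(1/j)>\sqrt j$. Part 2 with $\epsilon=1/M$ shows that $[M/2,M)$ contains $O(\sqrt M\log M)$ bad indices. So the bad indices have density zero, and the remaining dyadic ranges have logarithmic density one. On these ranges $w_n(\epsilon)\le\sqrt{\log_2n}=o(t_n)$ for each fixed $\epsilon$ and large $n$. ∎

*Proof of Theorem 3.2.* Both forward implications are immediate from (6).

For the converses, break a basis element $x$ of degree $2n$ into $a^2$ random pieces $z_i$. By Lemma 2.1 and coassociativity,
$$\Phi^{t+2}x=E\left[(\Phi^tz_1)\cdots(\Phi^tz_{a^2})\right].$$
Conditionally on the degrees of the pieces, $\pi_{z_1}\cdots\pi_{z_{a^2}}$ has expectation $\pi_x$. In the commutative case this is because the order of the singletons is immaterial. In the cocommutative case it is because the complete breaking is exchangeable.

By Hoeffding's inequality, each piece has degree above $n$ with probability at most $e^{-n/4}$. So, in either distance,
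$$d_{2n}(t+2)\le a^2d_n(t)+a^2e^{-n/4}.$$
For large $n$ this gives $0\le t_{2n}-t_n\le w_n(1/(4a^2))+2$, and both converses follow. ∎

### 3.3 Sealed Rocks

The following variant of rock-breaking makes a random choice between a fast and a slow route, as in Aldous's example [LPW09, Chap. 18]. The choice occurs so late that no starting state can make it in advance.

**Theorem 3.4 (Failure of cutoff).** *There is a commutative and cocommutative Hopf monoid with deterministic product such that, along $n=2^{6^i}$ and for every $\epsilon<1/e$,*
$$t_n(1-\epsilon)\le\left(\tfrac23+o(1)\right)\log_an,\qquad t_n(\epsilon)\ge\left(\tfrac56-o(1)\right)\log_an,$$
*in both distances. The same holds for a cocommutative Hopf algebra with a free-commutative basis.*

There are of order $\log\log N$ such degrees below $N$, in distinct dyadic ranges. So Theorem 3.1.3 is sharp in all three settings.

*Proof.* Put $N_i:=2^{6^i}$. A *rock of level* $i\ge1$ is a set whose size lies in $(q,q^6]$, where $q=N_{i-1}$. If its size exceeds $q^2$, it is *sealed* and carries no other data. Otherwise it is *open* and carries a non-empty subset of *marked* elements. A basis element on $I$ is a partition of $I$ into rocks and singletons. The product is disjoint union.

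The coproduct $\Delta_{S,T}$ cuts each rock into its intersections with $S$ and $T$. Each fragment $C$ of a level $i$ rock is then treated independently:

1. If $|C|>q^2$, it stays sealed.
2. Otherwise it receives marks. These are inherited if the rock was open. If the rock was sealed, each element is marked independently with probability $1/N_i$.
3. A fragment from step 2 becomes an open rock if $|C|>q$ and it has a mark. If not, it falls apart into unmarked singletons.

Either way of iterating the coproduct applies this same rule to three fragments, so the coproduct is coassociative. It is clearly cocommutative, and (1) holds because different rocks break independently. Passing to isomorphism classes gives the Hopf algebra, whose free generators are the rocks and the singleton. In both versions, both distances equal the probability that some rock survives.

Take $n=N_i=q^6$, so there are no rocks of level above $i$. Fix a small $\delta>0$, and let $A=a^t$ satisfy $q^{4+\delta}\le A\le q^{5-\delta}$. Running $t$ steps amounts to cutting along independent uniform labels in $[A]$. From any start, the following estimates hold as $i\to\infty$.

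- Rocks of lower level have size at most $q$, and a surviving fragment has at least three elements. One survives with probability at most $nq^2/A^2\to0$.
- Open rocks of level $i$ have size at most $q^2$, and a surviving fragment has at least $q+1$ elements. One survives with probability at most $n(q^2/A)^q\to0$.
- The mean number of elements with a given label lies between $q^{1+\delta}$ and $q^{2-\delta}$. By Chernoff's bound, all label classes have size in $(q,q^2]$ with probability tending to 1. On this event, a fragment of a sealed rock of level $i$ survives only if it receives a mark.

So the survival probability is at most $1-(1-1/n)^n+o(1)$. A single sealed rock of size $n$ attains this, since on the last event every marked fragment survives. Hence $d_n(t)\to1-1/e$ throughout this range of $t$. Let $\delta\to0$. ∎

## 4 A Universal Window from Every Start

The sealed rocks rely on randomness in the coproduct. This section shows that, for commutative and cocommutative Hopf monoids, there is no other obstruction. The same proof handles restriction-then-induction. The distance is total variation from now on.

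### 4.1 The Variance Inequality

The *restriction-then-induction chain* [Pan14, Sec. 4.4] is the Hopf-power chain on the irreducible representations of $\mathfrak S_n$. By Lemma 2.1, with $A=a^t$,
$$K^t(\lambda,\mu)=A^{-n}\frac{\dim\mu}{\dim\lambda}\sum_{n_1+\dots+n_A=n}\langle\operatorname{Res}\lambda,\operatorname{Res}\mu\rangle_{\mathfrak S_{n_1}\times\dots\times\mathfrak S_{n_A}}.\tag{7}$$

**Theorem 4.1 (Universal window).** *Let $\{X_t\}$ be either the chain of a commutative and cocommutative Hopf monoid with deterministic coproduct, or the restriction-then-induction chain. Start it at any state $x$. Then, for every function $f$ and all $t\ge0$, $s\ge1$,*
$$\operatorname{Var}\big(K^sf(X_t)\big)\le\frac{a^t-1}{a^{t+s}-1}\operatorname{Var}\big(f(X_{t+s})\big).\tag{8}$$
*Consequently*
$$(1-d_x(t))\,d_x(t+s)^2\le a^{-s}.\tag{9}$$
*So $d_x$ falls from $1-\epsilon$ to $\epsilon$ within $\lceil3\log_a(1/\epsilon)\rceil$ steps. In particular, every sequence of starting states whose mixing times diverge has cutoff.*

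**Example 4.2.** Take labelled graphs, with the coproduct given by induced subgraphs. Let the product add each possible edge between the two factors independently with probability $p$. The stationary distribution is the Erdős–Rényi law, and $p=0$ gives edge-removal. For $p=0$, start at a single edge and let $f$ indicate its survival. Then (8) is an equality, so the constant is sharp.

*Remarks.*

1. Inequality (8), and hence (9), passes to every Markov lumping. This covers the unlabelled chains from species-with-restrictions, including rock-breaking.
2. The coproduct of a commutative and cocommutative Hopf monoid is automatically deterministic if its chains are irreducible. Each state then occurs in a product $yz$ of basis elements on $S$ and $T$, and $\Delta_{S,T}(yz)=y\otimes z$.
3. The passage from (8) to (9) follows the idea of Pedrotti and Salez [PS26], who obtain variance contraction from a local Poincaré inequality. Inequality (8) is an analogue of the maximal correlation formula for partial sums in [DKS01].

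### 4.2 Permuting the Labels

Set $A:=a^t$, $b:=a^s$ and $\kappa:=(A-1)/(Ab-1)\le1/b$. Let $\omega\in[A]^I$ and $\omega'\in[b]^I$ be independent and uniform. Let $F$ and $G$ be the set partitions of $I$ into their level sets, and let $R:=F\wedge G$ be the common refinement.

The partition $R$ is unchanged by every permutation of the label set $\Omega:=[A]\times[b]$. This symmetry has two uses. First, given $R$, its blocks carry distinct uniformly chosen labels from $\Omega$. So
$$P\{\text{two given blocks of }R\text{ lie in one block of }G\mid R\}=\kappa.\tag{10}$$
The second use is the following lemma. Compare Rossman's threshold theorem for subspaces [Ros20].

**Lemma 4.3.** *Let $h$ be a function of $R$ with values in a Euclidean space. Then*
$$E\big\|E[h\mid\omega]-Eh\big\|^2\le\kappa\,E\|h-Eh\|^2.$$

*Proof.* View $h$ as a function on $\Omega^I$. Take its orthogonal Hoeffding decomposition $h-Eh=\sum_{S\ne\emptyset}h_S$, where $h_S$ depends only on the coordinates in $S$ and has mean zero in each of them. Every $h_S$ is invariant under the diagonal action of $\mathfrak S_\Omega$.

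Let $\Pi_v$ be the projection that averages over $\omega'_v$, and let $\Pi:=\prod_v\Pi_v$. These preserve the decomposition. For $v\in S$,
$$\|\Pi h_S\|^2\le\langle h_S,\Pi_vh_S\rangle.$$
By invariance, $\Pi_v$ may be replaced on the right by the average of its $\mathfrak S_\Omega$-conjugates. The mean-zero functions on $\Omega$ form an absolutely irreducible representation of dimension $Ab-1$, on which $\Pi_v$ has trace $A-1$. So the average acts there as the scalar $\kappa$. Sum over $S$. ∎

*Proof of (8) for Hopf monoids.* For a set partition $F$, let $P_F$ be the transition operator that breaks along $F$ and multiplies the pieces. The order of the blocks is immaterial. Compatibility gives $P_FP_G=P_{F\wedge G}$, and Lemma 2.1 gives $K^t=E\,P_F$ and $K^s=E\,P_G$.

Put $g:=K^sf$, $\nu_R:=P_R(x,\cdot)$ and $h:=P_Rf(x)$. Sample $X_t$ from $P_F(x,\cdot)$. Then $E[g(X_t)\mid\omega]=E[h\mid\omega]$. The law of total variance and the convexity of variance give
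$$\operatorname{Var}g(X_t)\le\operatorname{Var}E[h\mid\omega]+E\operatorname{Var}_{P_F(x,\cdot)}(P_Gf).\tag{11}$$
By Lemma 4.3, the first term is at most $\kappa\operatorname{Var}h$.

The value $P_Gf(y)$ depends only on the restrictions of $y$ to the blocks of $G$. Since the coproduct is deterministic, (1) shows that a $P_G$-step leaves these restrictions unchanged. So $P_Gf$ has the same law under $P_F(x,\cdot)$ as under $P_FP_G(x,\cdot)=\nu_R$.

Now fix $R$. For each $G$ coarser than or equal to $R$, the operator $P_G$ preserves $\nu_R$. It is therefore an idempotent contraction of $L^2(\nu_R)$, that is, an orthogonal projection. These projections commute. Moreover $P_R$ projects onto the constants, because all states in the support of $\nu_R$ have the same restrictions to the blocks of $R$.

Take a joint eigenspace orthogonal to the constants. The partitions $G$ acting on it as the identity are closed under $\wedge$ and include the one-block partition. So there is a finest one, and it differs from $R$. Thus two particular blocks of $R$ are joined in every $G$ that acts as the identity. By (10), $E[P_G\mid R]$ has eigenvalue at most $\kappa$ on this space. Hence
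$$E\left[\operatorname{Var}_{\nu_R}(P_Gf)\mid R\right]\le\kappa\operatorname{Var}_{\nu_R}f.$$
So (11) is at most $\kappa\left(\operatorname{Var}h+E\operatorname{Var}_{\nu_R}f\right)=\kappa\operatorname{Var}f(X_{t+s})$. ∎

*Proof of (8) for restriction-then-induction.* Identify a function $f$ with the central element of $\mathbb R\mathfrak S_n$ acting on each irreducible $\mu$ as the scalar $f(\mu)$. Such elements are fixed by the involution $\sigma^*:=\sigma^{-1}$. Realise the starting state $\lambda$ by orthogonal matrices, and let $\operatorname{tr}$ be its trace, normalised so that $\operatorname{tr}1=1$.

Let $\mathfrak S_F$ be the Young subgroup preserving every block of $F$. Let $Q_F$ delete all terms outside $\mathfrak S_F$. Then $Q_F$ is an $\mathbb R\mathfrak S_F$-bimodule map, and $Q_FQ_G=Q_R$. Writing $u_C$ for the part of $u$ supported on a left coset $C$ of $\mathfrak S_F$,
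$$Q_F(u^*u)=\sum_Cu_C^*u_C.\tag{12}$$
So $u\mapsto\operatorname{tr}Q_F(u^*u)$ is a non-negative quadratic form. Evaluating on the central idempotents $\frac{\dim\mu}{n!}\sum_\sigma\chi^\mu(\sigma)\sigma$ shows that (7) is equivalent to $K^tf=E\,Q_Ff$.

Put $g:=K^sf$ and $c:=K^{t+s}f(\lambda)$. By the bimodule property,
$$\operatorname{Var}g(X_t)=E\operatorname{tr}Q_F\big((g-c)^2\big)=E\operatorname{tr}\big((Q_Fg-c)^2\big)+E\operatorname{tr}Q_F\big((g-Q_Fg)^2\big).\tag{13}$$
Let $h$ be the matrix of $Q_Rf$ in the representation $\lambda$. Then $E[h\mid\omega]$ is the matrix of $Q_Fg$. Since $\lambda$ is irreducible, $Eh$ is the scalar $c$. Lemma 4.3, with the Hilbert–Schmidt norm, bounds the first term on the right of (13) by $\kappa E\operatorname{tr}((Q_Rf-c)^2)$.

For the second term, $g-Q_Fg$ is the average over $\omega'$ of $Q_Gf-Q_Rf$, which lies in $\mathbb R\mathfrak S_G$. On that subalgebra $Q_F=Q_R$. So convexity and (12) bound the second term by
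$$E\operatorname{tr}Q_R\big((Q_Gf-Q_Rf)^2\big)=E\sum_{C\ne\mathfrak S_R}\mathbf 1\{C\subseteq\mathfrak S_G\}\operatorname{tr}(f_C^*f_C),$$
where $C$ runs over the left cosets of $\mathfrak S_R$. An element of such a $C$ moves some point from one block of $R$ to another. For $C$ to lie in $\mathfrak S_G$, these blocks must be joined in $G$. By (10), the bound is at most $\kappa E\operatorname{tr}Q_R((f-Q_Rf)^2)$.

The two bounds add up to $\kappa E\operatorname{tr}Q_R((f-c)^2)=\kappa\operatorname{Var}f(X_{t+s})$. ∎

*Proof of (9).* Let $f$ indicate an event attaining $d_x(t+s)$, and put $g:=K^sf$. Let $c_1,c_2$ be the means of $g$ under $\Phi^tx$ and $\pi_x$, so $|c_1-c_2|=d_x(t+s)$. By (8) and its limit as $t\to\infty$, the variance of $g$ under either law is at most $1/(4b)$.

The pointwise minimum $\nu$ of these two laws has mass $1-d_x(t)$. The triangle inequality in $L^2(\nu)$ gives
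$$|c_1-c_2|\sqrt{1-d_x(t)}\le\|g-c_1\|_{L^2(\nu)}+\|g-c_2\|_{L^2(\nu)}\le b^{-1/2}.\qquad∎$$

## 5 Cocommutative Set-theoretic Hopf Monoids

Without commutativity the order of the labels matters, so the symmetry of Section 4.2 is lost. For set-theoretic Hopf monoids, a single noncommuting pair of singletons instead forces the behaviour of riffle-shuffling.

Let $\mathcal H$ be cocommutative and set-theoretic, and write $\Delta_{S,T}(x)=x|_S\otimes x|_T$. Call a pair $\{u,v\}$ *bonded* in $x$ if $x|_{\{u,v\}}$ is not a product of two singletons. Let $e_n$ be the largest number of bonded pairs in a state of degree $n$.

**Theorem 5.1 (Cutoff in all degrees).** *Let $\mathcal H$ be a cocommutative set-theoretic Hopf monoid.*

1. *If all singletons commute, then (9) holds from every start.*
2. *Otherwise, for each $\epsilon\in(0,1)$,*
$$t_n(\epsilon)=\log_a\max\{n^{3/2},e_n\}+O(1),$$
*where the implied constant depends only on $a$ and $\epsilon$.*

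*In particular, if $\mathcal H$ is non-trivial, it has cutoff with a bounded window along all degrees.*

**Example 5.2.** For linear orders $e_n=0$, which recovers the $\frac32\log_an$ of [BD92]. Next take linearly ordered graphs avoiding a fixed connected subgraph, with concatenation and disjoint union as the product. Then $e_n$ is the Turán number. Forbidding $K_{3,3}$ gives $e_n$ of order $n^{5/3}$ [Bro66], so cutoff occurs at $\frac53\log_an$.

*Proof of Theorem 5.1.1.* Here $\pi_x$ is the point mass at the product of the singletons of $x$. In the notation of Section 4.2, let $h$ indicate that $x|_B$ is not a product of singletons for some block $B$ of $R$. Then $Eh=d_x(t+s)$. Also $E[h\mid\omega]$ vanishes on the event of absorption by time $t$, which has probability $1-d_x(t)$. Lemma 4.3 gives
$$(1-d_x(t))\,d_x(t+s)^2\le\operatorname{Var}E[h\mid\omega]\le\kappa/4.\qquad∎$$

*Proof of Theorem 5.1.2.* Put $A:=a^t$. Give each element $v$ the label $\lceil AU_v\rceil$, where the $U_v$ are independent and uniform on $(0,1)$. Then $X_t$ is the product of the restrictions of $x$ to the label classes, in order.

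Let $\sigma$ list the elements by increasing $U_v$. Let $J\subseteq[n-1]$ be the set of *ties*, meaning the $i$ for which $\sigma_i$ and $\sigma_{i+1}$ share a label. Then $\sigma$ is uniform and independent of $J$. Any $r$ spacings of the $U_v$ have joint density at most $n^r$, so
$$P\{D\subseteq J\}\le(n/A)^{|D|}\qquad\text{for all }D\subseteq[n-1].\tag{14}$$

**Upper bound.** The method is to compare two independent sets of ties, as in [Sel22]. Assume $A\ge2n^{3/2}$. Call $J$ *sparse* if its elements differ pairwise by at least 3. By (14), this fails with probability at most $2n^3/A^2\le\frac12$. A bonded pair shares a label with probability at most $e_n/A$.

Orient each unbonded pair as $u\to v$ so that $x|_{\{u,v\}}=x|_u\,x|_v$. Orient the bonded pairs arbitrarily. For sparse $J$, let $\sigma'$ be $\sigma$ with each tied pair put in its oriented order. Outside the two events above, $X_t$ is the product of the singletons in the order $\sigma'$.

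On orderings, let $\xi_i=\pm1$ record whether positions $i,i+1$ agree with the orientation. Given a sparse $J$, the density of $\sigma'$ relative to the uniform law is $\prod_{i\in J}(1+\xi_i)$. Let $\chi^2$ be the chi-squared divergence from uniformity of $\sigma'$, conditioned on sparseness. Then
$$1+\chi^2=E\prod_{i\in J}(1+\xi_i)\prod_{i\in J'}(1+\xi_i),$$
where $J,J'$ are independent sparse copies and the ordering is uniform.

Suppose an element of one set is at distance at least 2 from the other set. Swapping its two positions changes the sign of its $\xi_i$ and fixes all other factors, so its factor can be deleted. Let $J_0$ be the set of elements of $J$ within distance 1 of $J'$. By sparseness, $2|J_0|$ factors remain. Hence
$$1+\chi^2\le E\,4^{|J_0|}=\sum_D3^{|D|}P\{D\subseteq J_0\}.$$
Distinct elements of $J_0$ have distinct partners in $J'$, each in one of three positions. So (14) gives $P\{D\subseteq J_0\}\le4\,(3n^2/A^2)^{|D|}$, where the factor 4 accounts for the conditioning. Summing over non-empty $D$ gives $\chi^2\le4(e^{9n^3/A^2}-1)$. Total variation is at most $\frac12\sqrt{\chi^2}$, so
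$$d_n(t)\le e_n/A+O(n^{3/2}/A).$$

**Lower bound from bonded pairs.** Suppose $e_n>0$, and start at a state with $e_n$ bonded pairs. A bonded pair sharing a label stays bonded, whereas no state in the support of $\pi_x$ has a bonded pair. The events that given pairs share a label are pairwise independent. So Chebyshev's inequality gives $d_n(t)\ge1-A/e_n$.

**Lower bound from noncommutativity.** Take two types of singleton, possibly equal, that do not commute. Give each element an independent uniform *letter* in $\{1,2,3,4\}$. Use the first type for odd letters and the second for even letters. Start at the product of these singletons, sorted by letter. By convexity, it suffices to distinguish $X_t$ from stationarity on average over the letters.

Both laws are supported on products of singletons, and each product spells a word. At stationarity the letters of this word are independent and uniform. At time $t$, given $J$, they are independent uniform letters that have been sorted within each label class.

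Let $Y$ count occurrences of the consecutive pattern
$$(\text{even},1,2,3,4,1,\text{even}).$$
The state determines the relative order of every odd element and every even element. So it determines the sequence of maximal runs of constant parity, as sets. An occurrence consists of five consecutive interior runs of size one, with letters $1,2,3,4,1$. Hence $Y$ is a function of the state and the letter assignment.

Let $p:=2^{-2}4^{-5}$ be the probability of the pattern at a given place in an independent word. Sorting positions $i,i+1$ multiplies the density of a word $z$ by $1+\operatorname{sign}(z_{i+1}-z_i)$. Away from the ends, eight placements of the pattern meet these positions. The six gaps inside the pattern have signs $-,+,+,+,-,+$, and the two boundary gaps have opposite expected signs. So a tie at distance more than 8 from the ends and from all other ties raises $EY$ by exactly $2p$.

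Fix a small $c>0$, and choose $t$ with $cn^{3/2}/a<A\le cn^{3/2}$. With probability tending to 1, the following hold.

- No label class has more than three elements.
- At most $n^{1/4}$ pairs of ties are within distance 8 of each other.
- $|J|\ge\sqrt n/(3c)$.

The first two follow from (14). For the third, the number of pairs sharing a label has mean $\binom n2/A$ and variance at most its mean. On the first two events it exceeds $|J|$ by at most $n^{1/4}$.

Given such a $J$, the mean of $Y$ exceeds its stationary mean by $2p|J|+O(n^{1/4})$. Changing one of the underlying independent letters changes $Y$ by at most 9. By the Efron–Stein inequality, the conditional and stationary variances are at most an absolute constant times $n$. Chebyshev's inequality now gives $d_n(t)\ge1-O(c^2)-o(1)$.

The three bounds together determine $t_n(\epsilon)$ up to an additive constant. ∎
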